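\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pl}{\underline{p}}

\title{Tight Efficiency Bounds for Large Walrasian Auctions,\\ With and Without Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strategic bidding can make a Walrasian auction inefficient, and uncertainty about the supply is known to repair this. Suppose that there are $m$ goods, that each bidder wants at most $k$ items, and that no supply level has conditional probability above $1/L$. Cole and Tao showed that the Price of Anarchy tends to 1 at rate $O(\log L/L)$, with a constant that can be exponential in $k$ and $m$. They assumed gross substitutes, bounded expected values, and an optimal welfare proportional to the number of bidders. We determine the worst-case rate and remove these assumptions.
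\begin{itemize}
\item Arbitrary valuations: When the mechanism may use lotteries, the welfare loss is $O(km/L)$ times the sum of the bidders' largest values, whatever the complementarities. This is optimal in $k$, $m$ and $L$, already for pure Nash equilibria with gross substitutes.
\item Arbitrary magnitudes and numbers of goods: If no supply exceeds a constant times its conditional mean, then with gross substitutes the worst-case fraction of welfare lost is $\Theta(k/L)$, with no dependence on $m$ or on the values. Without gross substitutes this rate is impossible. For independent supplies and fixed $k\ge2$, the worst-case fraction lost in a Bayesian coarse correlated equilibrium is $L^{-1/2}$, up to logarithmic factors.
\end{itemize}
\end{abstract}

\section{Introduction}

How much uncertainty does it take to make strategic bidders behave like price-takers? A Walrasian auction collects bids and computes prices that would clear the market if the bids were true. When the supply is known exactly, size alone does not make this auction efficient. The supply may sit at a point where one more unit of demand makes a price jump, and this jump can deter every bidder from asking for more.

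Swinkels~\cite{Swinkels} observed that a random supply rarely sits at such a point. Cole and Tao~\cite{CT} extended the idea to many goods and bounded the Price of Anarchy (PoA), the worst ratio of the optimal welfare $\opt$ to the equilibrium welfare $\sw$. In their setting there are $N$ bidders and $m$ goods, each bidder wants at most $k$ items, and no supply level has conditional probability above $1/L$. If valuations and bids are gross substitutes, and each single item has expected value at most $\zeta$, their main theorem gives
\begin{equation}\label{eq:CT}
\opt-\sw\le 3k(k+1)m\zeta N\cdot Y\Big\lceil\log_2\frac1Y\Big\rceil,
\qquad Y=\frac{2m^2}{L}\binom{k+1+m}{m}.
\end{equation}
This yields a PoA near 1 when $\opt=\Omega(\zeta N)$ and $L$ is large. We ask whether the rate in \eqref{eq:CT} is right, and which of its hypotheses are needed.

\paragraph{Arbitrary Valuations}
Under the hypotheses of \eqref{eq:CT}, we show that the loss is at most $k(k+1)m\zeta N/L$, and that this is optimal up to a constant factor. More importantly, the rate does not come from gross substitutes. With complementarities, clearing prices still exist if indifferent bidders may receive lotteries. For every mechanism that computes such prices, the loss is $O(km/L)$ times the sum of the bidders' largest values. If bids, like valuations, involve at most $k$ items, the lotteries can be realized without ever over-allocating a good.

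\paragraph{Arbitrary Magnitudes and Numbers of Goods}
A bound on the PoA should ideally not refer to the sizes of the values, nor deteriorate as goods are added. We obtain such bounds when no supply exceeds a constant times its mean. Here substitutes and complements part ways. With gross substitutes the fraction of welfare lost is $O(k/L)$. With arbitrary valuations and independent supplies it is $O(k\sqrt{\log L/L})$. The square root is necessary for the class of equilibria we consider, and one bid with complementarities suffices to force it.

\paragraph{Roadmap}
Section~\ref{sec:prelim} sets up the model and Section~\ref{sec:results} states the results. The upper bounds are proved in Sections~\ref{sec:general}--\ref{sec:many}, and the lower bounds in Section~\ref{sec:lower}.

\subsection{Related Work}

The closest work is that of Cole and Tao~\cite{CT}, whose model we use. From them and from Swinkels~\cite{Swinkels} we take the basic idea that the price of a good falls as its supply grows, and so cannot jump often. We do not address their results on Fisher markets.

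Babaioff et al.~\cite{BLNP} proved constant PoA bounds for Walrasian mechanisms with known supply and limited overbidding, including for correlated valuations. Our upper bounds are smoothness arguments in the sense of Syrgkanis and Tardos~\cite{ST}. The deviation in Section~\ref{sec:many}, a scaled-down truthful bid, is a standard one and is used in~\cite{BLNP}.

Feldman et al.~\cite{FILRS} allow complementarities in a different format, simultaneous uniform price auctions. With a fixed number of goods, independent bounded valuations and random arrival of the bidders, they prove a loss of $O(1/\sqrt N)$. They also show that supply uncertainty does not suffice in that format. Our results show that it does suffice in the Walrasian mechanism. Hartline et al.~\cite{HSV} study large supply under first-price payments.

The study of incentives in large markets goes back to Roberts and Postlewaite~\cite{RP}. Rustichini et al.~\cite{RSW} obtained fast convergence for a single good under regularity assumptions on the value distributions, which we do not make. Walrasian equilibria correspond to solutions of a linear program~\cite{BM}, and Nguyen et al.~\cite{NPV} showed how to round such solutions when bundles are small. Milgrom and Watt~\cite{MW} handle nonconvex markets by markups instead.

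\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions for Large Walrasian Auctions}

A \emph{bundle} is a vector $x\in\Z_+^m$, its size is $|x|=\sum_jx_j$, and $e_j$ is one copy of good $j$.

\begin{definition}
A function $f$ on bundles has \emph{demand bound} $k$ if every $x$ contains a bundle $x'\le x$ with $|x'|\le k$ and $f(x')=f(x)$. A \emph{valuation} $v_i$ is a nondecreasing function with $v_i(0)=0$ and demand bound $k$. A \emph{bid} $b_i$ is a nondecreasing function with $b_i(0)=0$ and some finite demand bound, which may be arbitrarily large.\footnote{Finiteness only serves to keep the linear program below finite. The proof of Theorem~\ref{thm:gs} does not use it.}
\end{definition}

We write $U_i=\max_xv_i(x)$ for bidder $i$'s largest value, and $V_i(p)=\max_x[v_i(x)-p\cdot x]$ for her utility as a price-taker. Overbidding is allowed.

\begin{definition}
A \emph{Walrasian equilibrium} for bids $b$ and supply $n\in\R_+^m$ consists of prices $p\ge0$ and a finitely supported random bundle $X_i$ for each bidder, such that (i) $X_i$ always maximizes $b_i(x)-p\cdot x$, and (ii) $\sum_i\E X_{ij}\le n_j$ for each $j$, with equality if $p_j>0$. A \emph{Walrasian mechanism} is any measurable rule that selects such an equilibrium. Bidder $i$'s utility is then $u_i=\E[v_i(X_i)-p\cdot X_i]$.
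\end{definition}

Deterministic Walrasian equilibria are a special case. So our upper bounds apply to the usual mechanism on every domain of bids where it is defined.

\begin{definition}
A random supply $n\in\Z_+^m$ is \emph{$L$-large} if $\Pr[n_j=c\mid n_{-j}]\le1/L$ for all $j$, $c$ and $n_{-j}$. It is \emph{$\alpha$-bounded} if always $n_j\le\bar n_j$, where $\bar n_j=\alpha\,\E[n_j\mid n_{-j}]<\infty$.
\end{definition}

Largeness is the condition of~\cite{CT}. For an $\alpha$-bounded supply and a concave nondecreasing $g$ with $g(0)=0$, we have $g(n_j)\ge g(\bar n_j)\,n_j/\bar n_j$, and hence
\begin{equation}\label{eq:alpha}
g(\bar n_j)\le\alpha\,\E[g(n_j)\mid n_{-j}].
\end{equation}

\begin{definition}
A \emph{Bayesian coarse correlated equilibrium} is a joint distribution of valuations $v$ and bids $b$, independent of $n$, such that no bidder $i$ increases her expected utility by replacing $b_i$ with a bid that depends only on $v_i$.
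\end{definition}

This includes all Nash and Bayes-Nash equilibria, with arbitrarily correlated valuations. We assume that $\bar U=\sum_i\E U_i$ is finite. Let $\sw$ and $\rev$ be the expected welfare and revenue, so that
\begin{equation}\label{eq:sw}
\sw=\sum_i\E u_i+\rev,\qquad\rev=\E[p\cdot n].
\end{equation}
Since a bidder can bid zero, $\E u_i\ge0$ at equilibrium.

\subsection{The Welfare Function}

For $w\in\R_+^m$, let $W_b(w)$ be the maximum of $\sum_i\E\,b_i(X_i)$ over random bundles with $\sum_i\E X_i\le w$. This is a linear program, so $W_b$ is concave, nondecreasing and piecewise linear. Our benchmark is $\opt=\E\,W_v(n)$, which is at least the best welfare of a deterministic allocation. A vector $p$ is a \emph{supergradient} of $G$ at $w$ if $G(w')\le G(w)+p\cdot(w'-w)$ for all $w'\ge0$. The next fact is linear programming duality.

\begin{fact}\label{fact:lp}
Walrasian equilibria exist. Equilibrium prices $p$ form an equilibrium with every optimal allocation, and they are a supergradient of $W_b$ at $n$. They are also a supergradient of $W_{b_{-i}}$ at $n-\E X_i$, since removing bidder $i$ with her share leaves an equilibrium. For all $q,w\ge0$,
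\begin{equation}\label{eq:dual}
\sum_iV_i(q)+q\cdot w\ge W_v(w).
\end{equation}
\end{fact}

By \emph{gross substitutes} we mean the property of~\cite{GS} with each copy treated as a separate item, which is the form that guarantees deterministic equilibria~\cite{MS}. We use it only through the following standard fact; see~\cite{MS} and~\cite[Chapters 6 and 11]{Murota}.

\begin{fact}\label{fact:gs}
If all the bids are gross substitutes and $w\in\Z_+^m$, then $W_b(w)$ is attained by a deterministic allocation. Moreover, $f=W_b$ is M$^\natural$-concave on $\Z_+^m$: whenever $x_j>y_j$, there is a vector $d$, equal to $0$ or to some $e_l$ with $x_l<y_l$, such that
$f(x)+f(y)\le f(x-e_j+d)+f(y+e_j-d)$.
\end{fact}

Write $\partial_jf(w)=f(w+e_j)-f(w)$. Applying Fact~\ref{fact:gs} to the pairs $(w+e_j+e_l,\,w)$ and $(w+2e_j,\,w+e_l)$ gives, for all goods $j$ and $l$,
\begin{equation}\label{eq:mnat}
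\partial_jf(w+e_j)\le\partial_jf(w+e_l)\le\partial_jf(w).
\end{equation}

\section{Our Results}\label{sec:results}

\subsection{Upper Bounds}

The upper bounds hold for every Walrasian mechanism and every Bayesian coarse correlated equilibrium.

\begin{theorem}\label{thm:general}
If the supply is $L$-large, then for arbitrary valuations and bids,
\[
\sw\ge\opt-1536\,\frac{km}{L}\,\bar U .
\]
\end{theorem}

We have not optimized the constant. With gross substitutes the constants are small, and a purely multiplicative bound holds as well.

\begin{theorem}\label{thm:gs}
Let the supply be $L$-large, and let the valuations and bids be gross substitutes.
\begin{enumerate}[(i)]
\item If $\E\,v_i(e_j)\le\zeta$ for all $i$ and $j$, then $\sw\ge\opt-k(k+1)m\zeta N/L$.
\item If the supply is $\alpha$-bounded, then $\sw\ge\big(1-\alpha(k+1)/L\big)\opt$.
\end{enumerate}
\end{theorem}

Part (i) improves \eqref{eq:CT} by the factor $6m^2\binom{k+1+m}{m}\lceil\log_2(1/Y)\rceil$. For independent Binomial$(N,\frac12)$ supplies, part (ii) gives a relative loss of $O(k/\sqrt N)$ for all $m$ and all values. The bound of~\cite{CT} for this case is $O(\log N/\sqrt N)$ with $k$, $m$, $\zeta$ and $\opt/N$ held constant.

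The next theorem needs neither gross substitutes nor any assumption on the values, and does not involve $m$.

\begin{theorem}\label{thm:many}
If the supplies of the goods are independent, $L$-large with $L\ge2$, and $\alpha$-bounded, then for arbitrary valuations and bids,
\[
\sw\ge\Big(1-10k\sqrt{\frac{\alpha\ln L}{L}}\,\Big)\opt .
\]
\end{theorem}

Lotteries meet the supply constraints only in expectation. When bids are small this can be repaired, as shown in Appendix~\ref{app}.

\begin{corollary}\label{cor:expost}
Suppose that bids must have demand bound $k$. A seller who holds back $k-1$ copies of each good can give every bidder a favorite bundle, according to her bid, without ever exceeding the supply. Theorems~\ref{thm:general} and~\ref{thm:many} hold for this mechanism, with the same benchmark $\opt$ and larger absolute constants.
\end{corollary}

\subsection{Lower Bounds}

Below, $c>0$ is an absolute constant. The English mechanism selects the lowest equilibrium prices.

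\begin{theorem}\label{thm:lower}
Let $k\ge2$ and $L\ge1$ be integers. The English mechanism has pure Nash equilibria with gross substitutes valuations and bids, no overbidding, and an $L$-large supply, of each of the following kinds.
\begin{enumerate}[(i)]
\item For every $m$, one with $\zeta=1$, $\bar U\le kN$, $\opt=\Theta(kN)$ and
$\opt-\sw\ge c\,kN\min\{1,km/L\}$.
\item For every $\alpha\ge14$, one with a single good, an $\alpha$-bounded supply and
$\opt-\sw\ge c\min\{1,\alpha k/L\}\,\opt$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:general} and both parts of Theorem~\ref{thm:gs} are optimal up to constant factors. Part (ii) also shows that largeness alone gives no multiplicative bound tending to 1.

One might hope that Theorem~\ref{thm:gs}(ii) extends to arbitrary bids. It does not.

\begin{theorem}\label{thm:sqrt}
For every sufficiently large $L$ there is an auction with $k=2$, with $O(L)$ goods, and with independent, $L$-large, $2$-bounded supplies, in which some Walrasian mechanism has a Bayesian coarse correlated equilibrium with
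\[
\opt-\sw\ge\frac{c}{\sqrt L\,\log L}\,\opt .
\]
All the valuations are gross substitutes, and in each bid profile at most one bid is not.
\end{theorem}

\noindent{\bf Remark.} Theorems~\ref{thm:many} and~\ref{thm:sqrt} determine the exponent of $L$, but leave a gap of $(\log L)^{3/2}$ for fixed $k$ and $\alpha$. The example uses correlated valuations, coarse correlation, and a bid on large packages. We do not know whether the square root is needed for Bayes-Nash equilibria or for bids of bounded size, nor whether Theorem~\ref{thm:many} extends to dependent supplies.

\section{Arbitrary Valuations}\label{sec:general}

We show that every bidder does almost as well as a price-taker. With complementarities, a change in one supply can move the other prices in either direction. So we do not track prices, but the curvature of the welfare function of the other bidders. By concavity, curvature along the $m$ coordinate directions controls all directions, and along a coordinate direction it is rarely large.

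Fix a bidder $i$, her valuation, the bids $b$ and the supply $n$. Write $U=U_i$, $V=V_i$ and $G=W_{b_{-i}}$. Let $p$ and $X$ be the prices and her bundle under $b$, and let $p'$ and $Y$ be those under $(v_i,b_{-i})$. Her utility from the truthful bid is $V(p')$. Her \emph{regret} under $b$ is $R=V(p)-u_i\ge0$.

We measure curvature with shorter steps for more expensive goods. Define
\begin{align*}
s_j&=\max\{s\in[0,8k]:\ G(n+se_j)-G(n)\le15U\},\\
\Delta_j&=2G(n)-G(n+s_je_j)-G(n-s_je_j),
\end{align*}
where $\Delta_j=\infty$ if $s_j>n_j$. Let $\phi_j(n)=\min\{U,\Delta_j\}$ if $s_j\ge1$, and $\phi_j(n)=0$ otherwise.

\begin{lemma}\label{lem:impact}
$V(p)-V(p')\le R/2+\sum_j\phi_j(n)$.
\end{lemma}

\begin{lemma}\label{lem:sum}
For every $j$ and $n_{-j}$, we have $\sum_{n_j\ge0}\phi_j(n_j,n_{-j})\le768kU$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
At equilibrium $\E u_i\ge\E V(p')$, so $\E R\le\E[V(p)-V(p')]\le\E U<\infty$. Lemma~\ref{lem:impact} then gives $\E R\le2\sum_j\E\phi_j(n)$. By largeness and Lemma~\ref{lem:sum}, this is at most $1536\,km\,\E U/L$. Summing over the bidders and using \eqref{eq:sw},
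\[
\sw\ge\E\Big[\sum_iV_i(p)+p\cdot n\Big]-1536\,\frac{km}L\,\bar U .
\]
The expectation is at least $\opt$ by \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:impact}]
Let $J=\{j:s_j\ge1\}$ and $\omega=\max_{j\in J}\Delta_j$, with $\omega=0$ if $J$ is empty. The left side is at most $U$, so we may assume that $R<2U$ and $\omega<U$. It then suffices to bound the left side by $R/2+\omega$. Let $z=\E X$. Note that $p\cdot z\le U-u_i\le U+R\le3U$.

\emph{Step 1: three small vectors.} Let $x$ attain $V(p)$, with $|x|\le k$. Then $p\cdot x\le U$.

Replace each bundle of $Y$ by a sub-bundle of size at most $k$ with the same value. The discarded items have price zero, so we still have an equilibrium. Let $y=\E Y$. Each bundle of $Y$ costs at most $U$ at prices $p'$.

For each bundle $B$ of $X$, choose $\hat B\le B$ of size at most $k$ with the same value. Set $B^\circ=\hat B$ if $p\cdot\hat B\le3U$, and $B^\circ=0$ otherwise. The regret $V(p)-v_i(B)+p\cdot B$ is at least $p\cdot(B-\hat B)$ in the first case, and at least $p\cdot B-U\ge\frac23p\cdot B$ in the second. So $z^\circ=\E X^\circ$ satisfies
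\begin{equation}\label{eq:waste}
0\le z^\circ\le z,\qquad p\cdot(z-z^\circ)\le\tfrac32R .
\end{equation}

Since $p$ is a supergradient of $G$ at $n-z$,
\[
G(n+se_j)\le G(n-z)+p\cdot z+sp_j\le G(n)+3U+sp_j .
\]
Hence $s_j\ge\min\{8k,12U/p_j\}$. The same holds with $p'$ in place of $p$, because $p'\cdot y\le U$. Put $\|w\|=\sum_{j\in J}|w_j|/s_j$. Consider a bundle of size at most $k$ that costs at most $\beta U$ under $p$ or under $p'$, where $\beta\le3$. It contains only goods in $J$, and its norm is at most $\frac18+\frac\beta{12}$. Therefore $x$, $y$ and $z^\circ$ are supported on $J$, and
\[
\|x\|\le\tfrac5{24},\qquad\|y\|\le\tfrac5{24},\qquad\|z^\circ\|\le\tfrac9{24}.
\]

\emph{Step 2: $G$ is almost linear near $n$.} Let $p^0$ be a supergradient of $G$ at $n$, and let $\Psi(w)=G(n)+p^0\cdot w-G(n+w)$. This function is convex and nonnegative, with $\Psi(0)=0$ and $\Psi(s_je_j)+\Psi(-s_je_j)=\Delta_j$. A vector $w$ supported on $J$ with $\|w\|\le1$ is a convex combination of $0$ and the points $\pm s_je_j$, $j\in J$. For such $w$ we thus have $n+w\ge0$ and $0\le\Psi(w)\le\omega\|w\|$.

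\emph{Step 3: comparing the two prices of $x$.} Since $p'$ is a supergradient of $G$ at $n-y$,
\[
p'\cdot x\le G(n-y)-G(n-y-x)\le p^0\cdot x+\Psi(-y-x)\le p^0\cdot x+\tfrac5{12}\omega .
\]
Since $p$ is a supergradient at $n-z$, and $G(n-z)\le G(n-z^\circ)$, \eqref{eq:waste} gives
\[
3p\cdot x+\tfrac32R\ge G(n-z^\circ+3x)-G(n-z^\circ)\ge3p^0\cdot x-\Psi(3x-z^\circ)\ge3p^0\cdot x-\omega .
\]
Thus $V(p)-V(p')\le(p'-p)\cdot x\le\frac34\omega+R/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Assume $U>0$. Let $g'$ be the right derivative of $t\mapsto G(t,n_{-j})$, with $g'(t)=\infty$ for $t<0$. Consider a value $n_j=a$ for which $s=s_j\ge1$. By concavity, $\Delta_j\le s\,[g'(a-s)-g'(a+s)]$ and $g'(a+s)\le15U/s$. Hence
\[
\phi_j(a,n_{-j})\le\int_0^{16U/s}s\cdot\one\big[g'(a+s)\le\tau<g'(a-s)\big]\,d\tau .
\]
Fix $\tau>0$ and let $\sigma=\min\{8k,16U/\tau\}$. If $a$ contributes at level $\tau$, then $1\le s\le\sigma$ and $g'(a+\sigma)\le\tau<g'(a-\sigma)$. As $g'$ is nonincreasing, at most $2\sigma+1\le3\sigma$ integers $a$ do so, and each contributes at most $\sigma$. The sum is therefore at most
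$3\int_0^\infty\min\{8k,16U/\tau\}^2\,d\tau=768kU$.
\end{proof}

\section{Gross Substitutes}\label{sec:gs}

With gross substitutes, the worst that a truthful bidder can do to the price of good $j$ is to remove copies of good $j$ itself. Given $b$ and $n$, define
\[
\pl_j=\partial_jW_b(n),\qquad q_j=\partial_jW_b\big(n-(k+1)e_j\big),
\]
with $q_j=\infty$ if $n_j\le k$. A good of infinite price is not bought. By \eqref{eq:mnat}, $\pl\le q$. By Fact~\ref{fact:lp}, the mechanism's prices satisfy $p\ge\pl$.

\begin{lemma}\label{lem:gsprice}
For every $i$, all equilibrium prices $p'$ for the bids $(v_i,b_{-i})$ and supply $n$ satisfy $p'\le q$.
\end{lemma}

\begin{proof}
Let $G=W_{b_{-i}}$ and assume $n_j>k$. Take an optimal deterministic allocation for $(v_i,b_{-i})$ in which bidder $i$'s bundle $y$ has size at most $k$. By Fact~\ref{fact:lp}, $p'_j\le\partial_jG(n-y-e_j)$. By \eqref{eq:mnat}, moving the deficit in the other goods onto good $j$, one unit at a time, can only raise this marginal value. So
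\[
p'_j\le\partial_jG\big(n-(|y|+1)e_j\big)\le\partial_jG\big(n-(k+1)e_j\big).
\]
It remains to see that $\partial_jG(w)\le\partial_jW_b(w)$, as is also shown in~\cite{CT}. If bidder $i$ receives $z$ in a deterministic allocation attaining $W_b(w)$, then $\partial_jW_b(w)\ge\partial_jG(w-z)\ge\partial_jG(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
By Lemma~\ref{lem:gsprice}, a truthful bid earns at least $V_i(q)$. So by \eqref{eq:sw},
\begin{equation}\label{eq:gsmain}
\sw\ge\E\Big[\sum_iV_i(q)+\pl\cdot n\Big].
\end{equation}
For $t\ge0$ let $I_j(t)=\one[\,\pl_j\le t<q_j\,]$. The sequence $\partial_jW_b(\,\cdot\,,n_{-j})$ is nonincreasing, so given $b$ and $n_{-j}$, at most $k+1$ values of $n_j$ have $I_j(t)=1$. Thus
\begin{equation}\label{eq:window}
\E[I_j(t)\mid v,b,n_{-j}]\le(k+1)/L .
\end{equation}

(i) Raise the prices from $\pl$ to $q$, one good at a time. Raising the price of good $j$ lowers $V_i$ at rate at most $k$. It has no effect once that price exceeds $v_i(e_j)$, which bounds all marginal values of good $j$. Hence
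\[
V_i(\pl)-V_i(q)\le k\sum_j\int_0^{v_i(e_j)}I_j(t)\,dt .
\]
By \eqref{eq:window} this has expectation at most $k(k+1)m\zeta/L$. Now apply \eqref{eq:gsmain}, and \eqref{eq:dual} with prices $\pl$.

(ii) We split the optimal welfare among the items by adding the goods in order. For $s\ge1$ let
\[
w_j(s)=\partial_jW_v(n_1,\dots,n_{j-1},s-1,0,\dots,0),\qquad S_j(t)=|\{s:w_j(s)>t\}| .
\]
The sequence $w_j(s)$ is nonincreasing in $s$. The key point is that it does not depend on $n_j$. We have
\begin{equation}\label{eq:split}
W_v(n)=\sum_j\sum_{s\le n_j}w_j(s)=\sum_j\int_0^\infty\min\{n_j,S_j(t)\}\,dt .
\end{equation}
By \eqref{eq:mnat}, $W_v(y)\ge\sum_j\sum_{s\le y_j}w_j(s)$ for every bundle $y\le n$. Take $y_j=|\{s\le n_j:w_j(s)>q_j\}|$. Then \eqref{eq:dual} gives $\sum_iV_i(q)\ge\sum_j\sum_{s\le n_j}(w_j(s)-q_j)^+$. Consequently
\[
W_v(n)-\sum_iV_i(q)-\pl\cdot n\le\sum_j\sum_{s\le n_j}\big(\min\{w_j(s),q_j\}-\pl_j\big)
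\le\sum_j\int_0^\infty I_j(t)\min\{n_j,S_j(t)\}\,dt .
\]
Condition on $v$, $b$ and $n_{-j}$, which fixes $S_j(t)$. By \eqref{eq:window} and \eqref{eq:alpha}, the integrand has conditional expectation at most
\[
\frac{k+1}L\min\{\bar n_j,S_j(t)\}\le\frac{\alpha(k+1)}L\,\E\big[\min\{n_j,S_j(t)\}\mid v,b,n_{-j}\big].
\]
The claim follows from \eqref{eq:split} and \eqref{eq:gsmain}.
\end{proof}

\paragraph{Comparison with the analysis in~\cite{CT}}
Cole and Tao take a union bound over the supply vectors within distance $k+1$ below $n$, which costs the binomial coefficient. They then treat each scale of price change separately, which costs the logarithm. Lemma~\ref{lem:gsprice} replaces the first step by a single line of supplies, and integrating over price levels replaces the second. The decomposition \eqref{eq:split} charges each good's loss to its own share of the welfare, and this removes $m$, $\zeta$ and $N$.

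\section{Complements with Many Goods}\label{sec:many}

With many goods, some good will usually be close to a price jump. A truthful bidder may be drawn to it and thereby raise the prices of its substitutes. She can protect herself by shading her bid. We bound her utility using the equilibrium prices at lower supplies, and then couple the supplies so that these prices add up to the revenue.

Fix the bids $b$. Let $p(n)$ be the mechanism's prices at supply $n$, and let $\pay_i(n)$ be bidder $i$'s payment.

\begin{lemma}\label{lem:shade}
Let $r>0$, $\theta=r/(r+k)$ and $|x|\le k$. For each good $j$ with $x_j>0$, let $n^j=(\hat n_j,n_{-j})$, where $0\le\hat n_j\le n_j-r$. At supply $n$, the bid $\theta v_i$ gives bidder $i$ utility at least
\[
\theta v_i(x)-\sum_{j:x_j>0}x_j\Big[p_j(n^j)+\frac{\pay_i(n^j)}r\Big].
\]
\end{lemma}

\begin{proof}
Let $p'$ and $Y$ be the prices and her bundle after this deviation, and let $y=\E Y$. Since $Y$ is demanded, $\theta\E v_i(Y)-p'\cdot y\ge\max\{0,\theta v_i(x)-p'\cdot x\}$. Her utility is therefore at least
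\begin{equation}\label{eq:shade}
\theta v_i(x)-p'\cdot x+(1-\theta)\E v_i(Y)\ge\theta v_i(x)-p'\cdot x+\frac kr\,p'\cdot y .
\end{equation}
Let $q=p(n^j)$, and let $z$ be her expected bundle under $b$ at supply $n^j$. Then $p'$ and $q$ are supergradients of $W_{b_{-i}}$ at $n-y$ and at $n^j-z$. Adding the two supergradient inequalities gives
\[
(n_j-\hat n_j)(p'_j-q_j)\le(p'-q)\cdot(y-z)\le p'\cdot y+q\cdot z .
\]
Hence $p'_j\le p_j(n^j)+(p'\cdot y+\pay_i(n^j))/r$. Substitute this into \eqref{eq:shade} and use $|x|\le k$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let the supplies $n_j$ be independent and $\alpha$-bounded. Let $\tilde n_j\in[0,\bar n_j]$ be independent of each other and of $v$. Suppose that $\E g(\tilde n_j)\ge\E g(n_j)-\eta\,g(\bar n_j)$ for every concave nondecreasing $g$ with $g(0)=0$. Then $\E W_v(\tilde n)\ge(1-k\alpha\eta)\opt$.
\end{lemma}

\begin{proof}
Assume $\alpha\eta\le1$. By \eqref{eq:alpha}, $\E g(\tilde n_j)\ge(1-\alpha\eta)\E g(n_j)$. So for every concave nondecreasing function, $\tilde n_j$ is at least as good as $n_j$ set to zero with probability $\alpha\eta$. Apply this to $W_v$ one coordinate at a time. It shows that $\E W_v(\tilde n)$ is at least the expected optimum when each good is independently deleted from $n$ with probability $\alpha\eta$. A bundle of size at most $k$ survives these deletions with probability at least $1-k\alpha\eta$.
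\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\varepsilon=\sqrt{\alpha\ln L/L}$. We may assume $k\varepsilon\le1/10$. Set
\[
\delta=\frac1{\varepsilon L},\qquad r=\delta L-1,\qquad\eta=\delta\Big(1+\ln\frac1\delta\Big).
\]
Then $1/r\le\varepsilon/0.9$ and $\delta\le\eta\le\alpha\eta\le\alpha\delta\ln L=\varepsilon$.

\emph{The coupling.} Let $Q_j$ be the quantile function of $n_j$ on $[0,1)$, extended periodically to $\R$. Take $\sigma_j$ uniform on $[0,1)$ and $\xi_j$ exponential with mean $\delta$, all independent of each other and of $(v,b)$. Put
\[
n_j=Q_j(\sigma_j-\xi_j),\qquad\hat n_j=Q_j(\sigma_j-\xi_j-\delta),\qquad
\tilde n_j=Q_j(\sigma_j-\eta)\cdot\one[\sigma_j\ge\eta],
\]
and $n^j=(\hat n_j,n_{-j})$. Call good $j$ \emph{usable} if $\xi_j+\delta\le\eta$. This fails with probability $\delta$, independently of $\sigma$. The coupling has four properties.
\begin{enumerate}[(a)]
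\item The vectors $n$ and $n^j$ have the given supply distribution.
\item If $j$ is usable and $\tilde n_j>0$, then $\tilde n_j\le\hat n_j\le n_j-r$. Indeed, all three arguments of $Q_j$ then lie in $[0,1)$. The values from $\hat n_j$ to $n_j$ have total probability at least $\delta$, so there are at least $\delta L$ of them.
\item $\E[\pay_i(n^j)\mid v,b,\sigma]\le3\,\E[\pay_i(n)\mid v,b,\sigma]$. Indeed, the density of $\xi_j+\delta$ is at most $\exp(1)$ times that of $\xi_j$.
\item $\E W_v(\tilde n)\ge(1-k\alpha\eta)\opt$. Indeed, $\tilde n_j$ is distributed as $n_j$ with a portion of probability $\eta$ moved to zero, so Lemma~\ref{lem:thin} applies.
\end{enumerate}

\emph{The deviations.} Let $(X_i^*)$ attain $W_v(\tilde n)$ with bundles of size at most $k$. Its distribution is a function of $v$ and $\sigma$ only. Let $x_i^*$ be its mean, so that $\sum_ix_i^*\le\tilde n$ and $|x_i^*|\le k$.

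Consider the deviation to $\theta v_i$. If a bundle of $X_i^*$ contains only usable goods, apply Lemma~\ref{lem:shade} to it, as (b) permits. For the other bundles, use the fact that the deviation has nonnegative utility. Averaging over $X_i^*$, summing over $i$ and using (b) again, we obtain
\[
\sum_i\E u_i\ge\theta(1-k\delta)\,\E W_v(\tilde n)-\sum_j\E\big[\hat n_j\,p_j(n^j)\big]-\frac1r\sum_{i,j}\E\big[x^*_{ij}\,\pay_i(n^j)\big].
\]
By (a), the first subtracted term equals $\rev$. By (c), the second is at most $3k\,\rev/r$. Also $\rev\le\sw\le\opt$ and $\theta\ge1-k/r$. So \eqref{eq:sw} and (d) give
\[
\sw\ge\Big(1-\frac{4k}r-k\delta-k\alpha\eta\Big)\opt\ge(1-10k\varepsilon)\opt .\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Gross Substitutes}

The example sustains demand reduction~\cite{ACPRW} over $\Omega(k)$ consecutive supply levels of each good.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
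Let $z=\lceil k/2\rceil$, $z'=\lceil z/4\rceil$, $\lambda=z/(z+1)$ and $d=\lfloor(z+1)/2\rfloor$. Define $P(t)=\min\{\frac34,1-\lambda^t\}$ for integers $t\ge0$, and $P(t)=0$ for $t<0$. The increments of $P$ are at most $1/(z+1)$, so $P(d)\le\frac12$. Let $\tau$ be the number of $t\ge1$ with $P(t)<\frac34$. Take integers $M\ge K$, with $K\ge\tau$ and $z(K-1)-L\ge zK/2$. The bidders are:
\begin{itemize}
\item for each good $j$, $K$ \emph{regulars} with valuation $\min\{x_j,z\}$;
\item $M$ \emph{reducers} with valuation $\min\{|x|,k\}$;
\item $4M$ \emph{fillers} with valuation $\frac34\min\{|x|,z'\}$;
\item for each $t=1,\dots,\tau$, one \emph{price setter} with valuation $P(t)\min\{|x|,1\}$.
\end{itemize}
The reducers bid $\min\{|x|,z\}$ and all others bid truthfully. All these functions are gross substitutes.

Let $T=zK+zM+4z'M+\tau$. A supply level is \emph{low} if it is one of the $L$ integers just below $z(K-1)$. It is \emph{high} if it equals $T-s$ with $0\le s\le d$. The supply is uniform over the vectors whose coordinates are all low, except for at most one that is high. It is $L$-large. Since $d+1\ge k/4$, the probability that some good is high is
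\[
\varphi=\frac{m(d+1)}{L+m(d+1)}\ge\frac15\min\Big\{1,\frac{km}L\Big\}.
\]

\emph{Equilibrium.} A low good has price 1, and its regulars keep the price at least 1 after any single deviation. So nobody can profit from a low good. If $n_j=T-s$, then good $j$ has price $P(s)$. It fully serves the bids of its regulars, the reducers, the fillers, and the price setters with $t>s$. We show that no deviation helps at this supply.

At a price below $P(s)$ the others would leave a price setter nothing, so she cannot gain. Now take another bidder who receives $z_0$ copies of good $j$. Suppose that she deviates and receives an expected number of copies that rounds up to $y$. Then
\[
p_j\ge P(s+y-z_0),
\]
for otherwise the others would demand at least $T-s-y+1$ copies.

For a regular or a reducer, $z_0=z$, and the utility after deviating is at most
\[
\min\{y,k\}\cdot\max\{\tfrac14,\lambda^{s+y-z}\}\le z\lambda^s=z(1-P(s)).
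\]
Here we used that $y\lambda^y$ is maximized over the integers at $y=z$, and that $k/4\le z/2\le z\lambda^s$. A filler cannot gain with $y\ge z'$, since the price does not fall. With $y=z'-a$ and $a\ge1$, she gives up at least $a/4$ and saves at most $a(z'-1)/(z+1)\le a/4$. So the bids form a Nash equilibrium.

\emph{Welfare.} When some good is high, we can move $k-z\le4z'$ items from the fillers to each reducer, gaining $\frac14$ per item. Hence $\opt-\sw\ge\varphi kM/12$.

For (i), take $M=mK$. Then $N\le7M$ and $kN\ge\bar U\ge\opt\ge mzK/2\ge kN/28$.

For (ii), take $m=1$ and $M=\lfloor\alpha/14\rfloor K$. The supply lies between $zK/2$ and $T\le7zM$, so it is $\alpha$-bounded. Also $\opt\le\E n_1\le kK+7\varphi kM$. The relative loss is thus at least $\frac1{96}\min\{1,\varphi M/K\}$, and $M/K\ge\alpha/28$.
\end{proof}

\subsection{One Bid with Complements}

The main bidders want one copy of good $0$ and one side good. In one state, bidding on side goods wins almost nothing, and a package bid turns it into a rise in the price of good $0$. In a second state, a random price in the manner of~\cite{BDM} punishes any shading on side goods. No single bid does well in both. The resulting slack supports a third, inefficient state.

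\paragraph{The auction}
Let $D$ be a large integer, and set
\[
r=2^D,\quad S=\lfloor r/D\rfloor,\quad w=\Big\lfloor\frac r{6D}\Big\rfloor,\quad L=Sw,\quad\gamma=\frac1{3D},\quad\varepsilon=\frac1{50r}.
\]
Then $r=\Theta(\sqrt L\log L)$. It suffices to treat these values of $L$, as consecutive ones have bounded ratio. Let $K$ be sufficiently large in terms of $D$, and let $M=(L+1)(K-L)$.

There are $2L$ \emph{side goods} and a good $0$, with independent supplies. Each side good has supply uniform on $\{K-L,\dots,K-2\}\cup\{K+1\}$, and is \emph{ample} if its supply is $K+1$. Let $t$ be the number of ample goods. Good $0$ has supply $M-1+sr+a$, with $s$ uniform on $\{2,4,\dots,2S\}$ and $a$ independently uniform on $\{w,\dots,2w-1\}$. The supply is $L$-large and $2$-bounded.

There are $2M$ \emph{background} bidders for good $0$, and $K+3$ for each side good. Each wants one copy of her own good and bids truthfully. There are also $M$ \emph{main} bidders. Each has a list $I$ of $L$ side goods, and the gross substitutes valuation
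\[
15\min\{x_0,1\}+\min\Big\{\sum_{h\in I}x_h,\,1\Big\}.
\]
Valuations and bids are drawn according to a hidden state.

\begin{description}
\item[State A] has probability $(1-\varepsilon)/2$. For each side good, $K$ background bidders have value 2. All other background values are 0. The lists are independent and uniform. One main bidder, chosen uniformly and independently, submits the package bid $\Gamma$ defined below. The other main bidders bid $15\min\{x_0,1\}$.
\item[State B] has probability $(1-\varepsilon)/2$. Draw $g$ uniformly from $\{2^{-1},\dots,2^{-D}\}$, and a uniform set $H$ of $L+1$ side goods. The background values are 1 for good $0$, $1-g$ for the goods in $H$, and 2 for the rest. Split the main bidders at random into equal groups, one for each $h\in H$. The list in group $h$ consists of $h$ and the side goods outside $H$. The main bidders bid truthfully.
\item[State C] has probability $\varepsilon$. It is like State B, except that the main bidders bid zero.
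\end{description}
A main bidder's list is uniform in every state, so it reveals nothing about the state. In State B, given her list, her good $h$ is uniform on it and independent of $g$.

For $0\le u\le2S+1$, the package $B_u$ consists of $ur$ copies of good $0$ and, if $u$ is even, one copy of every side good. Let $\pi_u=13-5Du/r$, which lies in $[3,13]$ for $u\le2S$. The bid for $B_u$ is $r(\pi_0+\dots+\pi_{u-1})$, plus $4L$ if $u$ is even. Let $\Gamma(x)$ be the largest bid for a package contained in $x$, or 0 if there is none.

Write $\Lambda=\sum_h(2-p_h)$, summed over the side goods. The declared surplus $\Sigma_u$ from $B_u$ satisfies
\begin{equation}\label{eq:package}
\Sigma_0=\Lambda,\qquad\Sigma_{u+1}-\Sigma_u=r(\pi_u-p_0)-(-1)^u\Lambda .
\end{equation}
If $0\le\Lambda\le2D$, these increments are strictly decreasing.

\paragraph{The outcomes}
In States B and C the mechanism sets each price equal to the background value. In State B a main bidder in group $h$ receives $e_0+e_h$, with utility $14+g$. In State C she receives nothing. Background bidders take the remaining items.

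In State A the mechanism prices the ample goods at 0 and the other side goods at 2. These markets clear whichever package is chosen. Given these prices, it selects an equilibrium of the remaining market for good $0$. If $t\le D$, it uses the price
\[
p^*=\pi_s-2t/r\in[2,13].
\]
By \eqref{eq:package}, the package bidder is then indifferent between her best packages $B_s$ and $B_{s+1}$, and she receives the latter with probability $a/r$. The other main bidders receive $e_0$, with utility $15-p^*$. On all other bid profiles the mechanism is arbitrary.

Consider a main bidder with list $I$ who deviates to a bid $b'$. For $h\in I$, let
\[
\lambda_h=\big(1-b'(e_0+e_h)+b'(e_0)\big)^+\in[0,1]
\]
measure her shading on good $h$, and let $\bar\lambda$ be the average of these numbers.

\begin{lemma}\label{lem:stateA}
In State A, if $t\le D$ and she is not the package bidder, her gain from deviating is at most
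\begin{equation}\label{eq:gain}
\sum_{h\in I,\ h\text{ ample}}\Big(\gamma\lambda_h-\frac{1-\lambda_h}r\Big).
\end{equation}
\end{lemma}

\begin{proof}
The sum is at least $-D/r\ge-\frac13$. So we may assume that her gain exceeds $-\frac13$, and in particular that her utility exceeds 1. Let $p$ be the new prices.

We first locate $p$. Her utility exceeds 1, so $p_0<15$. No side good costs more than 2, since otherwise she would be paying for at least $K-L-1$ copies of it. The side goods that are not ample cost exactly 2, because of the background demand. So $0\le\Lambda\le2D$. Next, $p_0\ge1$. Otherwise, by \eqref{eq:package}, the package bidder would demand $B_{2S+1}$ and good $0$ would be over-demanded. Hence the deviator's expected number $y_0$ of copies of good $0$ is at most $16\le w$.

The other $M-2$ main bidders take one copy of good $0$ each. So the package bidder's expected amount is $sr+a+1-y_0$, which lies in $(sr,\,sr+\gamma r]$. By \eqref{eq:package}, her optimal packages have at most two indices, and these are consecutive. If the empty bundle were optimal then so would be $B_0$, and her amount would be at most $r<sr$. It follows that she mixes $B_s$ and $B_{s+1}$, with probability at most $\gamma$ on $B_{s+1}$. Her indifference gives
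\begin{equation}\label{eq:cross}
p_0=\pi_s-\frac\Lambda r=p^*+\frac1r\sum_{h\text{ ample}}p_h .
\end{equation}
Moreover, if $p_h<2$ then the background takes $K$ copies of $h$ and the package bidder takes at least $1-\gamma$. So the deviator receives $h$ with probability at most $\gamma$.

Call a bundle \emph{bad} if it does not contain exactly one copy of good $0$, or if it contains a side good of price 2. Since $p_0\ge p^*$ and $2\le p^*\le13$, a bad bundle gives utility at most $14-p^*$, which is a gain of at most $-1$. The bundles that are neither bad nor $e_0$ have total probability at most $t\gamma\le\frac13$, and gain at most 1. As her expected gain exceeds $-\frac13$, she must receive $e_0$ with positive probability.

So $b'$ demands $e_0$ at prices $p$, which implies $p_h\ge1-\lambda_h$ for all $h\in I$. In a bundle that is not bad, a side good $h\in I$ therefore adds at most $\lambda_h$ to her utility. By \eqref{eq:cross}, such a bundle also pays at least $\frac1r\sum(1-\lambda_h)$ more for good $0$, where the sum is over the ample $h\in I$. A bad bundle loses at least 1, which is more than this amount. Taking the expectation gives \eqref{eq:gain}.
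\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
No background bidder can gain. In each realization, either she has her largest possible utility already, or the other background bidders keep her good's price at least equal to her value.

Now consider the main bidder above; asymptotic notation refers to $D\to\infty$. In State A, each of her $L$ side goods is ample with probability $1/L$. So \eqref{eq:gain} has expectation $(\gamma+1/r)\bar\lambda-1/r$. Two events fall outside Lemma~\ref{lem:stateA}. If $t>D$ and she is not the package bidder, her gain exceeds \eqref{eq:gain} by at most $16+t$, and
\[
\E\big[(16+t)\one[t>D]\big]\le18\cdot2^D/D!=o(1/r).
\]
She is the package bidder with probability $1/M$, and then gains at most $16+\max\Gamma$. This contributes $o(1/r)$ for large $K$. Her expected gain in State A is thus at most $(\gamma+1/r)\bar\lambda-(1-o(1))/r$.

In State B, no deviation lowers a price below its background value. So she cannot gain, and every bundle other than $e_0+e_h$ gives her at most 14. If $g<\lambda_h$, then $b'$ strictly prefers $e_0$ to $e_0+e_h$, and she loses at least $g$. Since $\sum_{l=1}^D2^{-l}\one[2^{-l}<\lambda_h]\ge\lambda_h-1/r$, her expected loss in State B is at least $(\bar\lambda-1/r)/D$.

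In State C she gains at most 16. As $\gamma+1/r\le1/D$, her total expected gain is at most
\[
-\frac{1-o(1)}{2r}+\frac{16}{50r}<0 .
\]
So the distribution is a Bayesian coarse correlated equilibrium.

In State C, giving each main bidder a copy of good $0$ would raise the welfare by $14M$. Hence $\opt-\sw\ge14\varepsilon M$. Finally, $\opt\le16M+2M+4L(K+1)=O(M)$. The relative loss is $\Omega(1/r)=\Omega\big(1/(\sqrt L\log L)\big)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Swinkels} J.~M. Swinkels, ``Efficiency of large private value auctions,'' \emph{Econometrica}, vol.~69, pp.~37--68, 2001.

\bibitem{CT} R.~Cole and Y.~Tao, ``Large market games with near optimal efficiency,'' in \emph{Proc.\ ACM EC}, 2016. arXiv:1508.07370.

\bibitem{BLNP} M.~Babaioff, B.~Lucier, N.~Nisan, and R.~Paes Leme, ``On the efficiency of the Walrasian mechanism,'' in \emph{Proc.\ ACM EC}, 2014. arXiv:1311.0924.

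\bibitem{ST} V.~Syrgkanis and \'E.~Tardos, ``Composable and efficient mechanisms,'' in \emph{Proc.\ ACM STOC}, 2013.

\bibitem{FILRS} M.~Feldman, N.~Immorlica, B.~Lucier, T.~Roughgarden, and V.~Syrgkanis, ``The price of anarchy in large games,'' in \emph{Proc.\ ACM STOC}, 2016. arXiv:1503.04755.

\bibitem{HSV} J.~Hartline, A.~Shah, and M.~vonAllmen, ``Robust analysis of first-price auctions with large supply,'' arXiv:2611.10294, 2026.

\bibitem{RP} D.~J. Roberts and A.~Postlewaite, ``The incentives for price-taking behavior in large exchange economies,'' \emph{Econometrica}, vol.~44, pp.~115--127, 1976.

\bibitem{RSW} A.~Rustichini, M.~A. Satterthwaite, and S.~R. Williams, ``Convergence to efficiency in a simple market with incomplete information,'' \emph{Econometrica}, vol.~62, pp.~1041--1063, 1994.

\bibitem{BM} S.~Bikhchandani and J.~W. Mamer, ``Competitive equilibrium in an exchange economy with indivisibilities,'' \emph{Journal of Economic Theory}, vol.~74, pp.~385--413, 1997.

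\bibitem{NPV} T.~Nguyen, A.~Peivandi, and R.~Vohra, ``Assignment problems with complementarities,'' \emph{Journal of Economic Theory}, vol.~165, pp.~209--241, 2016.

\bibitem{MW} P.~Milgrom and M.~Watt, ``A Walrasian mechanism with markups for nonconvex markets,'' \emph{Review of Economic Studies}, 2025.

\bibitem{GS} F.~Gul and E.~Stacchetti, ``Walrasian equilibrium with gross substitutes,'' \emph{Journal of Economic Theory}, vol.~87, pp.~95--124, 1999.

\bibitem{MS} P.~Milgrom and B.~Strulovici, ``Substitute goods, auctions, and equilibrium,'' \emph{Journal of Economic Theory}, vol.~144, pp.~212--247, 2009.

\bibitem{Murota} K.~Murota, \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{ACPRW} L.~M. Ausubel, P.~Cramton, M.~Pycia, M.~Rostek, and M.~Weretka, ``Demand reduction and inefficiency in multi-unit auctions,'' \emph{Review of Economic Studies}, vol.~81, pp.~1366--1400, 2014.

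\bibitem{BDM} G.~M. Becker, M.~H. DeGroot, and J.~Marschak, ``Measuring utility by a single-response sequential method,'' \emph{Behavioral Science}, vol.~9, pp.~226--232, 1964.

\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Corollary~\ref{cor:expost}]
We use the following theorem of~\cite{NPV}. Suppose that each bidder has a lottery over bundles of size at most $k$, and that the expected total allocation is at most an integer vector $n'$. Then the lotteries can be realized jointly so that no good $j$ is ever allocated more than $n'_j+k-1$ times.

The seller computes a Walrasian equilibrium for the supply $n'_j=(n_j-k+1)^+$, using bundles of size at most $k$, and realizes it in this way. If $n'_j=0$ then good $j$ is never allocated, and otherwise $n'_j+k-1=n_j$. So the outcome is always feasible, and the expected utilities are those of the Walrasian mechanism with supply $n'$. The deviations used in our proofs have demand bound $k$, so they remain available.

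Given $n_{-j}$, each positive value of $n'_j$ has probability at most $1/L$, and the value 0 has probability at most $k/L$. Also, for every nondecreasing $g$, largeness and telescoping give
\begin{equation}\label{eq:hold}
\E\big[g(n_j)-g(n'_j)\mid n_{-j}\big]\le\frac kL\big(\sup g-g(0)\big),
\end{equation}
where the supremum is over the support of $n_j$.

For Theorem~\ref{thm:general}, the larger probability at 0 adds at most $kU/L$ to each $\E\phi_j$, because $\phi_j\le U$. Applying \eqref{eq:hold} one good at a time shows that $\E W_v(n')\ge\opt-km\bar U/L$.

For Theorem~\ref{thm:many}, we may assume $L\ge8k$ and $k^2\alpha\le L$, since otherwise the bound is vacuous for a suitable constant. Then $\E n_j\ge(L-1)/2\ge2k$, so $n'$ is $2\alpha$-bounded. The proof of that theorem uses largeness only in property (b), and only at positive supply levels. It therefore applies to $n'$. Finally, \eqref{eq:hold} and Lemma~\ref{lem:thin} give $\E W_v(n')\ge(1-k^2\alpha/L)\opt\ge(1-k\sqrt{\alpha/L}\,)\opt$.
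\end{proof}

\end{document}
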